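\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Dirichlet eigenvalue ratios in every dimension and connectedness of optimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conjecture that the Dirichlet eigenvalues of a bounded domain $\Om\subset\R^N$ satisfy
\[
\frac{\la_{2m}(\Om)}{\la_m(\Om)}\le\frac{\la_2(B)}{\la_1(B)}\qquad\text{for all } m\ge1,
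\]
where $B$ is a ball. Planar counterexamples were found recently. We show that the conjecture is false in every dimension $N\ge2$. It fails for all $m\ge9$, by an amount independent of $m$, even if $2m$ is lowered to $2m+1-\lfloor m/9\rfloor$. The counterexamples are obtained by merging the balls that form the conjectured optimal set. The same operation shows that the minimizers of $\sum_j\alpha_j\la_j$ under a volume constraint are connected, in every dimension, as soon as $\alpha_1>0$. It also proves a conjecture of Iversen and Mazzoleni on convex combinations of the first three eigenvalues in the plane.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $N\ge2$, let $\Om\subset\R^N$ be an open set of finite measure, and let $0<\la_1(\Om)\le\la_2(\Om)\le\cdots$ be the eigenvalues of
\[
-\Delta u=\la u,\qquad u\in H^1_0(\Om).
\]
We write $\La_1<\La_2$ for the first two eigenvalues of the unit ball and set $K_N:=\La_2/\La_1$. We are concerned with the inequality
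\begin{equation}\label{eq:conj}
\frac{\la_{2m}(\Om)}{\la_m(\Om)}\le K_N ,
\end{equation}
which is an equality for a disjoint union of $m$ equal balls.

Ashbaugh and Benguria proved \eqref{eq:conj} for $m=1$ in \cite{AB1} and for $m=2$ in \cite{AB2}. Its validity for all $m$ and $N$ is a conjecture recorded in Ashbaugh's list of open problems \cite{As}. It would imply the conjecture of Payne, P\'olya and Weinberger \cite{PPW} that $\la_{m+1}/\la_m\le K_N$ for all $m$. Our main result is that there is no dimension $N\ge2$ in which \eqref{eq:conj} holds for all $m$.

\begin{thm}\label{th:ratio}
For every $N\ge2$ there is $\delta_N>0$ with the following property. For every $m\ge9$ there is a bounded connected open set $\Om\subset\R^N$ with smooth boundary such that
\[
\frac{\la_{2m}(\Om)}{\la_m(\Om)}\ \ge\ \frac{\la_{2m+1-\lfloor m/9\rfloor}(\Om)}{\la_m(\Om)}\ >\ K_N+\delta_N .
\]
\end{thm}

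Both conjectures were recently decided in the plane. Huang, Song, Zhou and Zou \cite{HSZZ} proved that $\la_{m+1}/\la_m\le K_2$ for all $m$; see also \cite{SZ} for $m=4$. The work closest to ours is that of He, Tang and Zhang \cite{HTZ}. Starting from an annulus, they constructed for every $m\ge3$ a planar domain with $\la_{2m}/\la_m>13/5>K_2$. To our knowledge the question has remained open for $N\ge3$. Theorem \ref{th:ratio} settles it, and shows in addition that the factor $2$ in the index cannot be replaced by any number larger than $17/9$.

The conjecture can be read as an additivity statement. Let $\mathcal N(m)$ be the least number of eigenvalues that a bounded open set $\Om$ can have in $(0,K_N\la_m(\Om)]$. Disjoint unions of suitably scaled sets give the weak subadditivity
\[
\mathcal N(m_1+m_2)\le\mathcal N(m_1)+\mathcal N(m_2).
\]
One has $\mathcal N(1)=2$, so the conjecture says that this inequality is never strict.

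Our approach comes from Gou and Jeanjean \cite{GJ}, who build on Ikoma \cite{Ik} to exclude dichotomy for Schr\"odinger systems. They use only weak subadditivity, which forces the bumps of a split configuration to be optimal and hence regular. They then merge the bumps by Shibata's coupled rearrangement \cite{Sh}, and regularity makes the gain strict. This rearrangement does not preserve orthogonality, so it is not suited to higher eigenvalues. We merge the pieces differently: we bring them into contact and add a ball of radius of order $\eps$, called a \emph{window}, at each contact point. A window increases no eigenvalue, and it lowers some of them by an amount of order $\eps^N$.

For $n$ equal balls, the displacements of the eigenvalues issued from $\La_1$ and from $\La_2$ are described by two quadratic forms on the contact graph. We exhibit a graph with nine vertices and several odd cycles for which, up to a dilation, all nine eigenvalues of the first group go down while at most eight of the second group fail to go up. Thus $\mathcal N(9)\le17<9\,\mathcal N(1)$.

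Several ingredients have precedents. Two slightly overlapping balls were used as competitors in \cite{BI,BNP}. Lemmas \ref{lem:pert} and \ref{lem:window} are variants of known asymptotics for small windows and thin tubes \cite{Ga,AO}, and we prove them in the form we need. The reduction of a spectral problem to a weighted graph is in the spirit of \cite{CdV}. The special role of non-bipartite graphs is familiar from the theory of spectral minimal partitions \cite{HHT}.

\begin{remark}
Our proof does not give an explicit value of $\delta_N$. For $N\ge3$ it does not decide the individual cases $3\le m\le8$ of \eqref{eq:conj}.
\end{remark}

The scheme of \cite{GJ} applies even more directly to the problem
\begin{equation}\label{eq:min}
\inf\Bigl\{\sum_{j=1}^k\alpha_j\la_j(\Om):\ \Om\subset\R^N\text{ open},\ |\Om|\le1\Bigr\},
\end{equation}
where the weights $\alpha_j\ge0$ are not all zero. Open minimizers are known to exist when all the weights are positive \cite{BMPV}. The minimizer of $\la_2$ consists of two balls. On the other hand, minimizers are connected for $\la_3$ when $N=2,3$ \cite{WK} and for $\la_1+\dots+\la_k$ \cite{MTV}. For $k=3$, Iversen and Mazzoleni \cite{IM} proved connectedness in certain ranges of the weights, and conjectured that in the plane $\la_2$ is the only exception. We refer to \cite{OK} for numerical results.

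\begin{thm}\label{th:conn}
Every minimizer of \eqref{eq:min} is connected in each of the following cases:
\begin{itemize}
\item[(i)] $N\ge2$, $k\ge1$ and $\alpha_1>0$;
\item[(ii)] $N=2$, $k=3$ and $(\alpha_1,\alpha_3)\ne(0,0)$.
\end{itemize}
In particular, the conjecture of Iversen and Mazzoleni is true.
\end{thm}

Section \ref{sec:pre} describes the effect of windows on the spectrum. We prove Theorem \ref{th:ratio} in Section \ref{sec:ratio} and Theorem \ref{th:conn} in Section \ref{sec:conn}.

\begin{notation}
All functions are real valued, and those in $H^1_0(\Om)$ are extended by zero. The scalar product and the norm of $L^2(\R^N)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. We write $B(x,R)$ for an open ball, $B_R:=B(0,R)$, $y=(y',y_N)$ and $t^+:=\max\{t,0\}$. For $f\in L^2(\R^N)$, $G_\Om f\in H^1_0(\Om)$ is the solution of $-\Delta u=f$ in $\Om$. The operator $G_\Om$ is compact and self-adjoint, its nonzero eigenvalues are the numbers $1/\la_j(\Om)$, and
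\begin{equation}\label{eq:G}
\langle f,G_\Om f\rangle=\max_{U\in H^1_0(\Om)}\bigl(2\langle f,U\rangle-\|\nabla U\|_2^2\bigr).
\end{equation}
\end{notation}

\section{Preliminary results}\label{sec:pre}

Let $D\subset\R^N$ be bounded and open. Given finitely many distinct points $z_l$ and numbers $r_l>0$, we set
\[
D_\eps:=D\cup\bigcup_l B(z_l,\eps r_l),\qquad 0<\eps\le1 .
\]
Let $\la=\la_{k+1}(D)=\dots=\la_{k+n}(D)$ be an eigenvalue of multiplicity exactly $n$, with eigenspace $X$. For $u\in X$ we define
\[
\ell_u(\phi):=\int_{\R^N}(\nabla u\cdot\nabla\phi-\la u\phi)\,dx,\qquad
Q_\eps(u):=\max_{\phi\in H^1_0(D_\eps)}\bigl(2\ell_u(\phi)-\|\nabla\phi\|_2^2\bigr).
\]
Then $Q_\eps$ is a nonnegative quadratic form on $X$. Let $q_1(\eps)\ge\dots\ge q_n(\eps)$ be its eigenvalues with respect to the $L^2$ scalar product.

\begin{lem}\label{lem:pert}
For $1\le j\le n$ and $\eps\to0$ we have $q_j(\eps)\to0$ and
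\[
\la_{k+j}(D_\eps)=\la-(1+o(1))\,q_j(\eps).
\]
\end{lem}

\begin{proof}
Set $R:=G_{D_\eps}-G_D$. By \eqref{eq:G} we have $R\ge0$. Taking $f=\la u$ and $U=u-\phi$ in \eqref{eq:G} gives $Q_\eps(u)=\la^2\langle u,Ru\rangle$ for $u\in X$.

We first check that $\|R\|\to0$. As $\eps\downarrow0$ the spaces $H^1_0(D_\eps)$ decrease, and their intersection is $H^1_0(D)$ because points have zero capacity. Equip $H^1_0(D_1)$ with the Dirichlet scalar product, and let $\pi_\eps$ and $\pi_0$ be the orthogonal projections onto $H^1_0(D_\eps)$ and $H^1_0(D)$. Then $\pi_\eps\to\pi_0$ strongly and $R=(\pi_\eps-\pi_0)G_{D_1}$. Since $G_{D_1}:L^2(\R^N)\to H^1_0(D_1)$ is compact, $\|R\|\to0$. In particular $q_j(\eps)\to0$.

Let $\Pi$ be the $L^2$ projection onto $X$, let $\Pi^\perp:=I-\Pi$, and fix $\eta\in(0,1)$. The Cauchy--Schwarz inequality for the form of $R$ gives $A_-\le G_{D_\eps}\le A_+$, where
\[
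A_\pm:=G_D+(1\pm\eta)\,\Pi R\Pi+(1\pm\eta^{-1})\,\Pi^\perp R\Pi^\perp .
\]
Both operators leave $X$ and $X^\perp$ invariant. On $X^\perp$ they converge in norm to $G_D|_{X^\perp}$, which has exactly $k$ eigenvalues above $1/\la$ and no spectrum near $1/\la$. Hence, for small $\eps$, the $(k+j)$-th largest eigenvalue of $A_\pm$ is $\la^{-1}+(1\pm\eta)\la^{-2}q_j(\eps)$. By the min-max principle, $1/\la_{k+j}(D_\eps)$ lies between these two numbers. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lem:window}
There is a constant $\kappa=\kappa(N)>0$ with the following property. Let $D$ be a finite union of pairwise disjoint open balls, and let each $z_l$ be a point where two of them are tangent. For $u\in X$, let $[u]_l$ be the sum of the outer normal derivatives at $z_l$ of the restrictions of $u$ to these two balls. Then
\[
\lim_{\eps\to0}\eps^{-N}Q_\eps(u)=\kappa\sum_l r_l^N[u]_l^2 .
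\]
\end{lem}

\begin{proof}
\emph{Step 1: the limit problem.} Let
\[
\Sigma:=\{y_N=0,\ |y'|<1\},\qquad W:=\{y_N=0,\ |y'|\ge1\}.
\]
Let $\mathcal H$ be the space of those $\psi\in H^1_{\rm loc}(\R^N)$ with $\nabla\psi\in L^2$ whose trace on $W$ vanishes. For $L\ge2$ and $\psi\in H^1(B_L)$, the Poincar\'e inequality reads
\begin{equation}\label{eq:poinc}
\|\psi\|_{H^1(B_L)}\le C_L\bigl(\|\nabla\psi\|_{L^2(B_L)}+\|\psi\|_{L^2(W\cap B_{3/2})}\bigr).
\end{equation}
Together with the trace theorem, it shows that
\[
\kappa:=\sup_{\psi\in\mathcal H}\Bigl(2\int_\Sigma\psi\,dy'-\|\nabla\psi\|_2^2\Bigr)\in(0,\infty).
\]
If the first integral is multiplied by $J\in\R$, the supremum becomes $\kappa J^2$.

The supremum is unchanged if $\mathcal H$ is replaced by $C_c^\infty(\R^N\setminus W)$. Indeed, by scaling, every $\psi\in\mathcal H$ satisfies
\[
\int_{B_{2L}\setminus B_L}\psi^2\,dy\le CL^2\int_{B_{2L}\setminus B_L}|\nabla\psi|^2\,dy\qquad(L\ge1),
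\]
so a cut-off reduces us to compactly supported $\psi$. Replacing $\psi(y)$ by $\psi(y/s)$ with $s<1$ close to $1$, we may assume that the trace on $\{y_N=0\}$ vanishes for $|y'|\ge s$. Let $\chi(y')$ be smooth, supported in $\{|y'|<1\}$ and equal to $1$ on $\{|y'|\le s\}$. Then $\chi\psi$ has compact support outside $W$, and $(1-\chi)\psi$ belongs to $H^1_0$ of each half-space. Both are $H^1$ limits of functions in $C_c^\infty(\R^N\setminus W)$.

\emph{Step 2: rescaling.} Put $\delta_l:=\eps r_l$. Near $z_l$ we write $x=z_l+\delta_l y$, with axes chosen so that the common tangent plane is $\{y_N=0\}$. In any bounded region of the $y$ space, and for small $\eps$, the two spheres are graphs $y_N=g_\pm(y')$ with $g_\pm\to0$ in $C^1$. There the set $D_\eps$ becomes
\begin{equation}\label{eq:resc}
\{y_N>g_+\}\cup\{y_N<g_-\}\cup B_1 .
\end{equation}
For $\phi\in H^1_0(D_\eps)$ let $\psi_l(y):=\phi(z_l+\delta_ly)/\delta_l$. For fixed $L$ and small $\eps$,
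\begin{equation}\label{eq:energy}
\|\nabla\phi\|_2^2\ge\sum_l\delta_l^N\|\nabla\psi_l\|^2_{L^2(B_L)} .
\end{equation}
Integration along vertical segments gives
\begin{equation}\label{eq:trace}
\int_{|y'|<L}\bigl|\psi_l(y',g_\pm(y'))-\psi_l(y',0)\bigr|^2dy'\le o(1)\,\|\nabla\psi_l\|^2_{L^2(B_{L+1/2})},
\end{equation}
where $o(1)$ does not depend on $\phi$. The trace of $\phi$ on each sphere vanishes outside the windows. Hence $\psi_l(y',g_\pm(y'))=0$ for $1\le|y'|<L$, and \eqref{eq:poinc} and \eqref{eq:trace} yield
\begin{equation}\label{eq:poinc2}
\|\psi_l\|_{H^1(B_L)}\le C_L\|\nabla\psi_l\|_{L^2(B_L)}\qquad(L\ge2).
\end{equation}
On each ball $B$ of $D$ the function $u$ is smooth up to the boundary. Green's formula and \eqref{eq:trace} therefore give
\begin{equation}\label{eq:ell}
\ell_u(\phi)=\sum_B\int_{\pa B}\phi\,\pa_\nu u
=\sum_l\delta_l^N\Bigl([u]_l\int_\Sigma\psi_l\,dy'+o(1)\,\|\psi_l\|_{H^1(B_2)}\Bigr).
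\end{equation}

\emph{Step 3: the two bounds.} Fix functions $\psi_l\in C_c^\infty(\R^N\setminus W)$. For small $\eps$ they are supported in the sets \eqref{eq:resc}, so they define a function $\phi\in H^1_0(D_\eps)$. For this $\phi$ and large $L$, \eqref{eq:energy} is an equality. By \eqref{eq:ell} and Step 1,
\[
\liminf_{\eps\to0}\eps^{-N}Q_\eps(u)\ge\kappa\sum_lr_l^N[u]_l^2 .
\]

Now let $\phi$ be the maximizer in the definition of $Q_\eps(u)$. By \eqref{eq:energy}, \eqref{eq:poinc2} and \eqref{eq:ell},
\[
\|\nabla\phi\|_2^2=\ell_u(\phi)\le C\eps^{N/2}\|\nabla\phi\|_2 .
\]
Hence $\|\nabla\phi\|_2^2\le C\eps^N$, and the corresponding functions $\psi_l$ are bounded in $H^1_{\rm loc}$. Along a sequence realizing the upper limit they converge weakly to functions $\bar\psi_l$, which belong to $\mathcal H$ by \eqref{eq:trace}. We pass to the limit in \eqref{eq:energy} and \eqref{eq:ell} and then let $L\to\infty$. This gives
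\begin{align*}
\limsup_{\eps\to0}\eps^{-N}Q_\eps(u)
&\le\sum_lr_l^N\Bigl(2[u]_l\int_\Sigma\bar\psi_l\,dy'-\|\nabla\bar\psi_l\|_2^2\Bigr)\\
&\le\kappa\sum_lr_l^N[u]_l^2 .\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{th:ratio}}\label{sec:ratio}

We first reduce the problem to linear algebra. A \emph{weighted packing} of size $n$ consists of the following data:
\begin{itemize}
\item points $x_1,\dots,x_n\in\R^N$ with $|x_i-x_j|\ge2$ for $i\ne j$;
\item a set $E$ of unordered pairs $ij$ with $|x_i-x_j|=2$, and a weight $t_{ij}>0$ for each of them;
\item symmetric $N\times N$ matrices $M_1,\dots,M_n$, of any sign.
\end{itemize}
Put $\nu_{ij}:=(x_j-x_i)/2$. For $\xi\in\R^n$ and $v\in(\R^N)^n$ we define
\begin{align*}
S(\xi)&:=\sum_{ij\in E}t_{ij}(\xi_i+\xi_j)^2+\sum_{i=1}^n(\tr M_i)\,\xi_i^2,\\
P(v)&:=\sum_{ij\in E}t_{ij}\bigl((v_i-v_j)\cdot\nu_{ij}\bigr)^2+\sum_{i=1}^nv_i\cdot M_iv_i .
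\end{align*}
Let $s_1\ge\dots\ge s_n$ and $p_1\ge\dots\ge p_{Nn}$ be the eigenvalues of $S$ and $P$.

\begin{lem}\label{lem:graph}
For every weighted packing there are finite unions of open balls $D_\eps$ such that, for $1\le j\le Nn$ and $\eps\to0$,
\[
\frac{\la_{n+j}(D_\eps)}{\la_n(D_\eps)}=K_N\bigl(1+(s_n-Np_j)\,\eps^N+o(\eps^N)\bigr).
\]
They are connected if the graph with vertices $1,\dots,n$ and edges $E$ is connected.
\end{lem}

\begin{proof}
Adding $\tau I$ to every $M_i$ adds $N\tau$ to $s_n$ and $\tau$ to $p_j$, so it does not change $s_n-Np_j$. We may thus assume that all the $M_i$ are positive definite. For any orthonormal basis $o_1,\dots,o_N$ we then have
\[
M_i=\sum_{a=1}^N\tau_{ia}\,\theta_{ia}\otimes\theta_{ia},\qquad
\tau_{ia}:=|M_i^{1/2}o_a|^2,\quad \theta_{ia}:=\frac{M_i^{1/2}o_a}{|M_i^{1/2}o_a|}.
\]
We choose the basis so that no $\theta_{ia}$ is one of the finitely many vectors $\nu_{ij}$. The points $x_i+\theta_{ia}$ are then distinct, and each lies in the closure of only one of the balls $B(x_j,1)$.

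Let $D$ be the union of the balls $B(x_i,1)$ and of the balls of radius $\rho$ which are externally tangent to them at the points $x_i+\theta_{ia}$. We fix $\rho$ so small that all these balls are disjoint and $\La_1/\rho^2>\La_2$. Then $\La_1$ and $\La_2$ are the two lowest distinct eigenvalues of $D$, with multiplicities $n$ and $Nn$, and their eigenfunctions vanish on the small balls.

We open a window at $(x_i+x_j)/2$ for each $ij\in E$, and at each point $x_i+\theta_{ia}$. Let $\varsigma$ be the area of the unit sphere. The numbers $r_l$ are chosen so that $2\kappa r_l^N/\varsigma$ equals $t_{ij}$ and $\tau_{ia}$, respectively.

Rellich's identity on the unit ball states that $\int_{\pa B_1}(\pa_\nu u)^2=2\la\int_{B_1}u^2$ for an eigenfunction with eigenvalue $\la$. The normal derivative is constant when $\la=\La_1$, and linear when $\la=\La_2$. Hence the two eigenspaces of $D$ are isometrically parametrized by $\xi\in\R^n$ and $v\in(\R^N)^n$ through
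\[
\pa_\nu u(x_i+\theta)=\sqrt{2\La_1/\varsigma}\ \xi_i
\quad\text{and}\quad
\pa_\nu u(x_i+\theta)=\sqrt{2N\La_2/\varsigma}\ v_i\cdot\theta\qquad(|\theta|=1).
\]
Since $\nu_{ji}=-\nu_{ij}$, the limit form of Lemma \ref{lem:window} equals $\La_1S(\xi)$ on the first eigenspace and $N\La_2P(v)$ on the second. Lemma \ref{lem:pert} now gives
\begin{align*}
\la_n(D_\eps)&=\La_1\bigl(1-s_n\eps^N+o(\eps^N)\bigr),\\
\la_{n+j}(D_\eps)&=\La_2\bigl(1-Np_j\eps^N+o(\eps^N)\bigr),
\end{align*}
and we take the quotient. The last assertion is clear from the construction.
\end{proof}

\begin{lem}\label{lem:nine}
For every $N\ge2$ there is a weighted packing of size $9$, with a connected graph, such that $p_9<0<s_9$.
\end{lem}

\begin{proof}
\emph{Step 1: the centres.} In the plane $\R^2\times\{0\}\subset\R^N$ consider the unit vectors
\begin{gather*}
e:=(1,0),\qquad f:=\tfrac14(1,\sqrt{15}),\qquad g:=\tfrac14(-1,\sqrt{15}),\\
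h:=\tfrac14(\sqrt{15},1),\qquad b_\pm:=\pm\tfrac12g+\tfrac{\sqrt3}2h .
\end{gather*}
They satisfy $g\cdot h=0$, $b_+-b_-=g$, $2(f-g)=e$ and $e\cdot f=\frac14$. We take $x_i:=2a_i$, where
\begin{gather*}
a_1=0,\quad a_2=e,\quad a_3=2e,\quad a_4=2e+g,\quad a_5=2e+2g,\\
a_6=2f,\quad a_7=f,\quad a_8=a_4+b_-,\quad a_9=a_4+b_+ .
\end{gather*}
The first seven points run along an isosceles trapezoid with sides $2,2,1,2$. The last two complete a strip of three equilateral triangles on the outside of the leg $a_3a_5$.

Let us check that all mutual distances are at least $1$. The points $a_1,\dots,a_7$ lie at the heights $0$, $\frac{\sqrt{15}}4$ and $\frac{\sqrt{15}}2$, with abscissae $\{0,1,2\}$, $\{\frac14,\frac74\}$ and $\{\frac12,\frac32\}$ respectively. Abscissae on adjacent levels differ by at least $\frac14$, which settles these seven points. The points $a_3,a_8,a_9,a_5$ are consecutive vertices of a regular hexagon of side $1$ with centre $a_4$. Finally, $a_i\cdot h\le\frac{\sqrt{15}}4$ for $i=1,2,6,7$, whereas $a_8\cdot h=a_9\cdot h=\frac{\sqrt{15}+\sqrt3}2>\frac{\sqrt{15}}4+1$.

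We let $E:=T\cup F$, where the edges and their directions, up to sign, are as follows:
\[
\begin{array}{c|ccccc}
\text{direction}&e&f&g&b_-&b_+\\ \hline
T&12,\ 23&17,\ 67&34,\ 45&48&49\\
F&56& &89&59&38
\end{array}
\]
The eight edges of $T$ form a spanning tree. Define $\sigma\in\R^9$ by $\sigma_i:=-1$ for $i=2,4,7$ and $\sigma_i:=1$ otherwise. Then $\sigma_i=-\sigma_j$ for $ij\in T$, and $\sigma_i=\sigma_j$ for $ij\in F$.

\emph{Step 2: a quadratic identity.} Let
\begin{align*}
V&:=\{v\in(\R^N)^9:\ (v_i-v_j)\cdot\nu_{ij}=0\text{ for all }ij\in T\},\\
V_0&:=\{v\in V:\ (v_i+v_j)\cdot\nu_{ij}=0\text{ for all }ij\in F\}.
\end{align*}
We claim that
\begin{equation}\label{eq:id}
(v_1\cdot e)(v_1\cdot f)+(v_6\cdot e)(v_6\cdot f)=0\qquad\text{for }v\in V_0 .
\end{equation}
The edges $34$ and $45$ give $v_3\cdot g=v_4\cdot g=v_5\cdot g$. Using the edge $89$, and then the edges $38$, $48$, $49$ and $59$, we find
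\begin{align*}
0=(v_8+v_9)\cdot(b_+-b_-)&=-v_3\cdot b_+-v_4\cdot b_-+v_4\cdot b_++v_5\cdot b_-\\
&=v_3\cdot(g-b_+)+v_5\cdot b_-=(v_5-v_3)\cdot b_- .
\end{align*}
Thus $v_5-v_3$ is orthogonal to $g$ and $b_-$, and hence to $e$. The remaining edges give
\[
v_1\cdot e=v_2\cdot e=v_3\cdot e=v_5\cdot e=-v_6\cdot e,\qquad v_1\cdot f=v_7\cdot f=v_6\cdot f,
\]
and \eqref{eq:id} follows.

\emph{Step 3: the weights.} We shall use the following consequence of the compactness of the unit sphere. If $q_0$ and $q_1\ge0$ are quadratic forms on a finite-dimensional space, and $q_0$ is positive definite on the kernel of $q_1$, then $q_0+Lq_1$ is positive definite for large $L$.

Define symmetric matrices $A_i$ by
\[
\sum_{i=1}^9v_i\cdot A_iv_i=q(v):=(v_1\cdot e)(v_1\cdot f)+(v_6\cdot e)(v_6\cdot f)-\frac1{36N}\sum_{i=1}^9|v_i|^2 .
\]
Then $\sum_i\tr A_i=2\,e\cdot f-\frac14=\frac14$, while $q$ is negative definite on $V_0$ by \eqref{eq:id}. For $L,L'>0$ we take $t_{ij}:=L'$ on $T$, $t_{ij}:=L$ on $F$, and
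\[
M_i:=A_i-2L\sum_{j:\ ij\in F}\nu_{ij}\otimes\nu_{ij}.
\]
By the parallelogram identity,
\begin{align*}
P(v)&=L'\sum_{ij\in T}\bigl((v_i-v_j)\cdot\nu_{ij}\bigr)^2-L\sum_{ij\in F}\bigl((v_i+v_j)\cdot\nu_{ij}\bigr)^2+q(v),\\
S(\xi)&=L'\sum_{ij\in T}(\xi_i+\xi_j)^2-L\sum_{ij\in F}(\xi_i-\xi_j)^2+\sum_{i=1}^9(\tr A_i)\,\xi_i^2 .
\end{align*}
The first sum in $P$ vanishes on $V$. We can therefore fix $L$, independently of $L'$, so that $P$ is negative definite on $V$. Since $V$ has codimension at most $8$, we get $p_9<0$.

Since $T$ is a spanning tree, the first sum in $S$ vanishes only on $\R\sigma$. Moreover $S(\sigma)=\sum_i\tr A_i>0$. Hence $S$ is positive definite for large $L'$, that is, $s_9>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ratio}]
By Lemmas \ref{lem:graph} and \ref{lem:nine} there is a bounded connected open set $\Om_9$ with $\la_{18}(\Om_9)>K_N\la_9(\Om_9)$. The packing of size $1$ with $M_1=e\otimes e$ has $s_1=1$ and $p_2=0$. It gives a bounded connected open set $\Om_1$ with $\la_3(\Om_1)>K_N\la_1(\Om_1)$. After scaling, there is $\delta_N>0$ such that
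\[
\la_9(\Om_9)=\la_1(\Om_1)=1,\qquad \min\{\la_{18}(\Om_9),\la_3(\Om_1)\}>K_N+\delta_N .
\]
Write $m=9a+b$ with $a=\lfloor m/9\rfloor\ge1$. Let $D$ be a disjoint union of $a$ translates of $\Om_9$ and $b$ translates of $\Om_1$. Then $\la_m(D)\le1$, and $D$ has at most $17a+2b=2m-a$ eigenvalues in $(0,K_N+\delta_N]$. Hence
\begin{equation}\label{eq:final}
\la_{2m+1-a}(D)>(K_N+\delta_N)\,\la_m(D).
\end{equation}
We place the translates in consecutive parallel slabs, so that consecutive translates have a common boundary point. Opening small windows at these points makes the set connected, and \eqref{eq:final} persists by Lemma \ref{lem:pert}. Finally, a bounded connected open set is an increasing union of smooth bounded connected open sets, and each eigenvalue converges along such an exhaustion. A sufficiently large member of the exhaustion is the required set $\Om$.
\end{proof}

\begin{remark}
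For every weighted packing the forms $S$ and $P$ have the same trace, so $s_n\le Np_1$. The expansion in Lemma \ref{lem:graph} is thus always consistent with the inequality $\la_{m+1}/\la_m\le K_N$.
\end{remark}

\section{Proof of Theorem \ref{th:conn}}\label{sec:conn}

By scaling, a suitable dilate $\Om$ of a minimizer of \eqref{eq:min} minimizes
\[
\Phi(\Om):=\sum_{j=1}^k\alpha_j\la_j(\Om)+|\Om|
\]
among open sets of finite measure. It also minimizes $\Phi$ among quasi-open sets, since each of these is contained in open sets of nearly the same measure.

We use the following results of Bucur \cite{Bu}. Let $w_\Om:=G_\Om1$ be the torsion function. For each $j$, and for quasi-open $\Om'\subset\Om$ with $\int(w_\Om-w_{\Om'})$ small, one has $\la_j(\Om')-\la_j(\Om)\le C\int(w_\Om-w_{\Om'})$. Consequently a minimizer of $\Phi$ satisfies $|\Om\setminus\Om'|\le C\int(w_\Om-w_{\Om'})$ for such $\Om'$. In other words, it is a local shape subsolution for the torsion energy. Every such subsolution is bounded and nondegenerate: there are $c_0,r_0>0$ such that
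\begin{equation}\label{eq:nondeg}
\sup_{B(x,2r)}w_\Om\ge c_0r\qquad\text{for } x\in\overline\Om,\ 0<r<r_0 .
\end{equation}

We choose a basis of eigenfunctions of $\Om$, each supported in a single component. A component carrying none of the first $k$ of them could be removed, so there are at most $k$ components. Moving the components rigidly, while keeping them disjoint, produces another minimizer. By moving them apart we see that \eqref{eq:nondeg} holds for each component separately.

The next lemma is a version of Caffarelli's lemma on linear behaviour at the boundary; see \cite[Chapter 11]{CS}. We put $H:=\{x_N>0\}$.

\begin{lem}\label{lem:slope}
Let $\om\subset H$ be bounded and open, let $f\in L^\infty(\om)$, and let $u=G_\om f$. There is a number $a(u)$ such that $u(\eps y)/\eps\to a(u)\,y_N^+$ in $L^1_{\rm loc}(\R^N)$ as $\eps\to0$. If $f\ge0$, then
\begin{equation}\label{eq:slope}
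0\le a(u)\le C_N\int_\om f\,|x|^{1-N}dx .
\end{equation}
\end{lem}

\begin{proof}
By linearity we may assume $f\ge0$. We extend $f$ by zero and let $U$ be its Green potential in $H$. Then $U\in C^1(\overline H)$, $U=0$ on $\pa H$, and $\pa_NU(0)=C_N\int f\,x_N|x|^{-N}dx$. We have $0\le u\le U$ in $H$, and $-\Delta u\le f$ in $\R^N$ in the sense of distributions. Hence $v:=U-u$ is nonnegative and superharmonic in $H$, and $v\le Cx_N$ near the origin. As $r\downarrow0$, the number
\[
b(r):=\operatorname*{ess\,inf}_{B_r\cap H}\ \frac{v}{x_N}
\]
increases to a finite limit $b\ge0$.

Fix $L>0$ and a closed ball $B\subset B_L\cap H$. By the weak Harnack inequality and Hopf's barrier, there is $c>0$ such that every nonnegative superharmonic function $z$ in $B_L\cap H$ satisfies $z(y)\ge c\,y_N\int_Bz$ in $B_{L/2}\cap H$. For $z(y):=v(\eps y)/\eps-b(L\eps)y_N$ this gives
\[
c\int_Bz\,dy\le b(L\eps/2)-b(L\eps)\to0 .
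\]
The functions $v(\eps y)/\eps$ are uniformly bounded on $B_L\cap H$, so they converge to $by_N$ in $L^1(B_L\cap H)$. The lemma follows with $a(u)=\pa_NU(0)-b$.
\end{proof}

A \emph{support point} of a bounded open set $\om$ is a point of $\pa\om$ which a rigid motion maps to the origin while mapping $\om$ into $H$. The slope $a(u)$ at such a point is understood in these coordinates. We set $\la_0:=0$.

\begin{lem}\label{lem:merge}
Let $\Om$ be a disconnected minimizer of $\Phi$. Suppose that $\alpha_j>0$ and $\la_{j-1}(\Om)<\la_j(\Om)$. Let $u$ be an eigenfunction for $\la:=\la_j(\Om)$ which is supported in a component $\om$. Then $a(u)=0$ at every support point of $\om$, and $u$ changes sign.
\end{lem}

\begin{proof}
Eigenfunctions are bounded, so Lemma \ref{lem:slope} applies to $u=G_\om(\la u)$. Assume that $\om\subset H$ and $0\in\pa\om$. We first show that $a(w_\om)>0$. The functions $w_\eps(y):=w_\om(\eps y)/\eps$ satisfy $\Delta w_\eps\ge-\eps$ in $\R^N$. If they tended to zero in $L^1_{\rm loc}$, they would do so locally uniformly, contrary to \eqref{eq:nondeg}.

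We move a second component into $-H$ so that its boundary contains the origin, and we move any other components far away. The resulting minimizer is still denoted by $\Om$. The argument above applies to the second component as well. Hence $w_\Om(\eps y)/\eps$ converges in $L^1(B_1)$ to a function which is positive almost everywhere. Since $w_\Om=0$ outside $\Om$, the set $\Om_\eps:=\Om\cup B_\eps$ satisfies
\begin{equation}\label{eq:vol}
|\Om_\eps|=|\Om|+o(\eps^N).
\end{equation}
For $\psi\in C_c^\infty(B_1)$ let $\phi(x):=\eps\psi(x/\eps)$. Then $\ell_u(\phi)=-\int u\,(\Delta\phi+\la\phi)\,dx$. Since $\int y_N^+\Delta\psi\,dy=\int_\Sigma\psi\,dy'$, we obtain
\[
\liminf_{\eps\to0}\eps^{-N}Q_\eps(u)\ge-2a(u)\int_\Sigma\psi\,dy'-\|\nabla\psi\|_2^2 .
\]
If $a(u)\ne0$, the right-hand side is positive for a suitable $\psi$. Since $j$ is the first index at which the eigenvalue $\la$ occurs, Lemma \ref{lem:pert} gives $\la_j(\Om_\eps)\le\la_j(\Om)-c\,\eps^N$ for some $c>0$ and all small $\eps$. No eigenvalue increases, because $\Om\subset\Om_\eps$. Together with \eqref{eq:vol}, this contradicts minimality. Thus $a(u)=0$.

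Suppose that $u$ does not change sign, say $u>0$ in $\om$. For $t>0$ we have $1\le t\la u+(1-t\la u)^+$ in $\om$. Applying $G_\om$ and using \eqref{eq:slope}, we get
\[
0<a(w_\om)\le t\,a(u)+C_N\int_\om(1-t\la u)^+|x|^{1-N}dx .
\]
Here $a(u)=0$, and the integral tends to zero as $t\to\infty$. This is a contradiction.
\end{proof}

For part (ii) we also need the regularity theorem of Kriventsov and Lin \cite{KL}, in the following special case. Let $F$ be a $C^1$ function of two variables whose partial derivatives lie between two positive constants. Then a minimizer of $F(\la_1,\la_2)+|\cdot|$ among quasi-open sets agrees almost everywhere with an open set whose boundary is locally a $C^{1,\alpha}$ graph, outside a set of Hausdorff dimension at most $N-3$. The exceptional set is empty when $N=2$.

\begin{proof}[Proof of Theorem \ref{th:conn}]
Assume that $\Om$ is a disconnected minimizer of $\Phi$. A first eigenfunction supported in one component does not change sign. Lemma \ref{lem:merge} with $j=1$ therefore gives $\alpha_1=0$, which proves (i).

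For (ii) it remains to treat $N=2$ and $\Phi=\beta\la_2+\gamma\la_3+|\cdot|$ with $\beta\ge0$ and $\gamma>0$. Put $\mu:=\Phi(\Om)$, $\la_j:=\la_j(\Om)$ and $c:=\pi\La_1$. The Faber--Krahn and Krahn--Szeg\H{o} inequalities \cite{He} read $\la_1(A)|A|\ge c$ and $\la_2(A)|A|\ge2c$. Comparison with the best disc gives
\begin{equation}\label{eq:disc}
\mu\le2\sqrt{K_2\,c\,(\beta+\gamma)},\qquad K_2=2.538\ldots<\tfrac83 .
\end{equation}
Let $h_1(t):=\beta t+c/t$ and $h_2(t):=\gamma t+2c/t$. By \eqref{eq:disc},
\begin{equation}\label{eq:diag}
h_1(t)+h_2(t)\ge2\sqrt{3c(\beta+\gamma)}>\mu\qquad\text{for all }t>0 .
\end{equation}

\emph{Step 1: the components.} One component carries exactly one of the first three eigenfunctions, with eigenvalue $b$. The union $\om$ of the other components carries the other two. We have $\max\{b,\la_2(\om)\}=\la_3$ and $\min\{b,\la_2(\om)\}\le\la_2$. Hence
\[
|\Om|\ge\frac cb+\frac{2c}{\la_2(\om)}\ge\frac c{\la_2}+\frac{2c}{\la_3},
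\qquad\text{so that}\qquad \mu\ge h_1(\la_2)+h_2(\la_3).
\]
By \eqref{eq:diag} we have $\la_2<\la_3$. Lemma \ref{lem:merge} then shows that the third eigenfunction changes sign, so it is not the first eigenfunction of its component. It follows that $\om$ is connected, $\la_2(\om)=\la_3$ and $\max\{b,\la_1(\om)\}=\la_2$.

The function $h_2$ is minimal at $t_2:=\sqrt{2c/\gamma}$. Suppose that $\gamma\ge2\beta$, so that $h_1$ decreases on $(0,t_2]$. The point $t\in[\la_2,\la_3]$ nearest to $t_2$ then satisfies $h_1(t)\le h_1(\la_2)$ and $h_2(t)\le h_2(\la_3)$, contrary to \eqref{eq:diag}. Thus $\gamma<2\beta$, and $h_1$ is minimal at $t_1:=\sqrt{c/\beta}<t_2$.

\emph{Step 2: $\om$ is itself a minimizer.} The function $h(t):=h_1(\max\{t,t_1\})$ is $C^1$, convex and nondecreasing, and $h\le h_1$. Set
\[
\Psi(A):=h(\la_1(A))+\gamma\la_2(A)+|A| .
\]
By Step 1, $\mu\ge h_1(\la_2)+\gamma\la_2(\om)+|\om|\ge\Psi(\om)$. Now let $A$ be any bounded open set. If $\la_2(A)\ge t_1$, we add to $A$ a distant disc with first eigenvalue $\max\{\la_1(A),t_1\}$. The value of $\Phi$ on the union is at most $\Psi(A)$, so $\Psi(A)\ge\mu$. If $\la_2(A)<t_1$, then
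\[
\Psi(A)\ge h_1(t_1)+h_2(\la_2(A))\ge h_1(t_1)+h_2(t_1)>\mu .
\]
Hence $\Psi(\om)=\mu$, and $\om$ minimizes $\Psi$ among bounded open sets. By approximation it does so among all quasi-open sets of finite measure.

\emph{Step 3: $\la_1(\om)>t_1$.} Otherwise $h'(\la_1(\om))=0$, and stationarity under dilations gives $|\om|=\gamma\la_2(\om)$. Write $|\om|=x\sqrt{\beta c}$. The Faber--Krahn inequality gives $x\ge1$, and the Krahn--Szeg\H{o} inequality gives $x^2\ge2\gamma/\beta$. Since $\mu=\Psi(\om)=2\sqrt{\beta c}\,(1+x)$, we deduce from \eqref{eq:disc} that
\[
(1+x)^2<\tfrac83\,(1+\gamma/\beta)\le\tfrac83\bigl(1+\min\{2,x^2/2\}\bigr).
\]
This forces $x<2$ and $(x-1)(x-5)>0$, which is impossible for $x\ge1$.

\emph{Step 4: conclusion.} By Step 3, $h'(\la_1(\om))>0$. We can therefore choose a $C^1$ function $\tilde h\ge h$ on $(0,\infty)$ which agrees with $h$ at $\la_1(\om)$ and whose derivative lies between two positive constants. The set $\om$ remains a minimizer when $h$ is replaced by $\tilde h$. By \cite{KL} it agrees almost everywhere with an open set $\om^*$ of class $C^{1,\alpha}$. Then $\om\subset\om^*\subset\overline\om$, so $\om^*$ is connected. By minimality it has the same first two eigenvalues as $\om$. After moving the other component away, we may replace $\om$ by $\om^*$.

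The second eigenfunction $u$ of $\om^*$ is $C^1$ up to the boundary, and $a(u)=-\pa_\nu u$ at support points. By Lemma \ref{lem:merge}, $\pa_\nu u$ vanishes at every support point. There are infinitely many of them, since every unit vector is the outer normal at one of them.

However, the zeros of $\pa_\nu u$ on the compact set $\pa\om^*$ are isolated. To see this, straighten the boundary locally by a conformal map. By the Kellogg--Warschawski theorem this map is $C^1$ up to the boundary, with nonvanishing derivative. Odd reflection then yields a nontrivial $C^1$ solution of $\Delta v+qv=0$ with $q$ bounded. By the Hartman--Wintner theorem \cite{HW}, the points where $v$ and $\nabla v$ both vanish are isolated. This contradiction proves (ii).
\end{proof}

\end{document}
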